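\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\pv}{\,\mathrm{p.v.}\!}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\title{\Large Multi-solitons of the half-wave maps equation:\\
a short proof of the spin-pole theorem}
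\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berntson, Klabbers and Langmann showed that solutions of a spin Calogero-Moser system with constrained initial data yield multi-soliton solutions of the half-wave maps equation. We give a short, self-contained proof of their theorem. We combine the equation and the condition of constant length into one relation between $2\times2$ matrices. An expansion at a single pole shows that the error in this relation is governed by a homogeneous linear system of ordinary differential equations, so it stays zero if it is zero initially. The argument uses no functional identities and produces no three-body terms. It also covers the periodic equation and complex-valued solutions, and it shows that the two side conditions in the original theorem are automatic.
\end{abstract}

\section{Introduction}

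Several integrable wave equations have rational solutions whose poles move like the particles of a Calogero-Moser (CM) system; the Benjamin-Ono equation is a classical example \cite{CLP}. When the particles carry spin, such statements tend to have long proofs, because the poles and residues must then satisfy an overdetermined system of equations.

This paper concerns one such statement for the half-wave maps (HWM) equation \cite{ZS,LS},
\begin{equation}\label{hwm}
\bm_t=\bm\wedge H\bm_x,\qquad (Hf)(x)\coloneqq\frac1\pi\pv\int_\R\frac{f(x')}{x'-x}\,\mathrm{d}x',
\end{equation}
where $\bm(x,t)$ takes values in the unit sphere $S^2\subset\R^3$. The multi-solitons found by Berntson, Klabbers and Langmann \cite{BKL} have the form
\begin{equation}\label{ansatz}
\bm(x,t)=\bm_0+\ii\sum_{j}\bs_j(t)\,\alpha(x-a_j(t))-\ii\sum_{j}\bs_j(t)^*\,\alpha(x-a_j(t)^*),
\end{equation}
with $\bm_0\in S^2$ and
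\begin{equation}\label{rational}
\alpha(z)\coloneqq 1/z,\qquad V(z)\coloneqq-\alpha'(z)=1/z^2 .
\end{equation}
The poles $a_j\in\C$ and the spins $\bs_j\in\C^3$, $j=1,\ldots,N$, solve the spin CM system \cite{GH}
\begin{equation}\label{cm}
\dot\bs_j=-2\sum_{k\neq j}(\bs_j\wedge\bs_k)V(a_j-a_k),\qquad
\ddot a_j=-2\sum_{k\neq j}(\bs_j\cdot\bs_k)V'(a_j-a_k).
\end{equation}
In terms of the vectors
\begin{equation}\label{bj}
\bb_j\coloneqq\ii\bm_0-\sum_{k\neq j}\bs_k\,\alpha(a_j-a_k)+\sum_{k}\bs_k^*\,\alpha(a_j-a_k^*),
\end{equation}
the initial data are required to satisfy
\begin{equation}\label{init}
a_j\in\C_+,\quad \bs_j^2=0,\quad \bs_j\cdot\bb_j=0,\quad
\dot a_j=\frac{(\bs_j\wedge\bs_j^*)\cdot\bb_j}{\bs_j\cdot\bs_j^*}\qquad\text{at } t=0 .
\end{equation}
The main result of \cite{BKL}, Theorem~2.1 there, says that \eqref{ansatz} then solves \eqref{hwm} with $\bm^2=1$ at all times at which (i) the poles $a_j$ lie in $\C_+$ and (ii) $\bm$ is differentiable. We give a short proof of this result, without assuming (i) or (ii); see Theorem~\ref{thm}.

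The proof in \cite{BKL} expands $\bm^2$ and $\bm\wedge H\bm_x$ in partial fractions, obtains first order equations for the poles, and differentiates them in time. The second equation in \eqref{cm} appears after three-body terms have been cancelled by a functional identity for $\alpha$. To return from \eqref{cm} to the first order equations, one also needs that the first order flow preserves the constraints. This point was later worked out for an elliptic generalization of \eqref{hwm} in \cite{BK}, and for the B\"acklund transformation of \cite{GHW} in \cite{B}. The explicit formulas of Matsuno \cite{M} and Ohlmann \cite{O2} take the spin-pole dynamics of \cite{BKL} as their starting point. A different approach, through Toeplitz operators on Hardy spaces, gives global well-posedness for rational data \cite{GL2} and for data of finite energy \cite{GL3,GL4}; see also \cite{TT}. None of these results is used below.

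Our proof works with \eqref{cm} from the start. We encode the failure of \eqref{ansatz} to be a solution of constant length in one $2\times2$ matrix function $R$. This function is a sum of pure double poles, with coefficients $\ii E_j$ at $a_j$, and \eqref{init} gives $E_j(0)=0$. If $S_j$ is the matrix representing $\bs_j$, then $S_jR$ is regular at $a_j$, and \emph{its value there is $\dot E_j$, up to terms linear in $E_j$}; see \eqref{key}. The $E_j$ therefore solve a homogeneous linear system, and $R$ vanishes. This one identity replaces both the derivation of the second order equations and the proof that the constraints are preserved.

Several ingredients come from earlier work. The closest is Berntson's paper \cite{B}, which also shows that certain matrix-valued errors vanish by finding a homogeneous linear system for them. There the system is obtained along the first order flow, by several pages of computation with double sums. The Pauli matrix form of \eqref{hwm} was used in \cite{GL1}. Up to $x\to-x$, the equation $R=0$ is the dispersionless limit of the spin Benjamin-Ono equation in \cite{BLL}, and $E_j=0$ is an analogue of the first order equations in \cite{GHW,BLL}. Reading off CM dynamics from the Laurent coefficients of a linear problem is a classical method; see \cite{KBBT} for the spin case. What we add is the identity \eqref{key} and its use along the second order flow.

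Section~\ref{sec:line} contains the complete proof on the real line, and Section~\ref{sec:periodic} gives the changes needed in the periodic case. Section~\ref{sec:discussion} comments on the scope of the method. Complex-valued solutions are treated in Appendix~\ref{app:complex}.

\medskip
\noindent{\bf Notation:} Sums run over $1,\ldots,N$ unless stated otherwise, $\C_\pm\coloneqq\{z\in\C:\pm\im z>0\}$, $*$ is complex conjugation, and $\dagger$ is the Hermitian adjoint. The products $\cdot$ and $\wedge$ on $\C^3$ are bilinear, and $\bx^2\coloneqq\bx\cdot\bx$. Scalars are identified with multiples of the unit matrix. The Pauli matrices $\bsig=(\sigma_1,\sigma_2,\sigma_3)$ are Hermitian, form a basis of the $2\times2$ matrices together with $1$, and satisfy
\begin{equation}\label{pauli}
(\bx\cdot\bsig)(\by\cdot\bsig)=\bx\cdot\by+\ii(\bx\wedge\by)\cdot\bsig\qquad(\bx,\by\in\C^3).
\end{equation}

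\section{Multi-solitons on the real line}\label{sec:line}

We write the HWM equation in matrix form (Section~\ref{sec:matrix}), expand it at one pole (Section~\ref{sec:pole}), and then use the initial conditions (Section~\ref{sec:constraints}).

Throughout, $(a_j,\bs_j)_{j=1}^N$ is a solution of \eqref{cm} and \eqref{init} on an interval $I\ni0$. As in \cite{BKL}, this presupposes that the $a_j(t)$ are distinct and that $\bs_j(0)\neq0$, since the formulas are otherwise undefined. The first equation in \eqref{cm} expresses $\dot\bs_j$ as the cross product of $\bs_j$ with a continuous function of $t$. It thus conserves $\bs_j^2$ and is a homogeneous linear equation for $\bs_j$, so that
\begin{equation}\label{null}
\bs_j^2=0,\qquad \bs_j\neq0\qquad\text{on } I .
\end{equation}
Let $J\subset I$ be the largest interval containing $0$ on which all $a_j$ lie in $\C_+$. We work on $J$, and show at the end that $J=I$.

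\subsection{Matrix form of the equation}\label{sec:matrix}

Set
\begin{equation}
\bu\coloneqq\sum_k\bs_kV(x-a_k),\qquad \bw\coloneqq\sum_k\bs_k^*V(x-a_k^*).
\end{equation}
The residue theorem gives $HV(\cdot-a)=\mp\ii V(\cdot-a)$ for $a\in\C_\pm$, and hence
\begin{equation}\label{mx}
\bm_x=\ii(\bw-\bu),\qquad H\bm_x=-(\bu+\bw).
\end{equation}
Let $M,U,W,S_k$ be the matrices $\bm\cdot\bsig$, $\bu\cdot\bsig$, $\bw\cdot\bsig$, $\bs_k\cdot\bsig$, and define
\begin{equation}\label{R}
R\coloneqq M_t+\ii(UM-MW).
\end{equation}
By \eqref{pauli}, $\ii(UM-MW)=\ii\,\bm\cdot(\bu-\bw)+\big(\bm\wedge(\bu+\bw)\big)\cdot\bsig$. For real $x$, \eqref{mx} therefore gives
\begin{equation}\label{Rvector}
R=-\bm\cdot\bm_x+(\bm_t-\bm\wedge H\bm_x)\cdot\bsig .
\end{equation}
In words: \emph{$R$ vanishes if and only if $\bm$ solves \eqref{hwm} and $\bm^2$ is independent of $x$.}

\subsection{Spin-pole dynamics at a single pole}\label{sec:pole}

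We now let $x$ be complex. Fix $j$, write $a=a_j$ and $S=S_j$, and split off the terms that are singular at $a$:
\begin{equation}\label{split}
M=\ii S\alpha(x-a)+B,\qquad U=SV(x-a)+Q .
\end{equation}
The functions $B,Q,W$ of $(x,t)$ are holomorphic in $x$ near $a$, and we write $B(a)$ for $B(a(t),t)$, etc. By \eqref{mx} and \eqref{bj},
\begin{equation}\label{Bx}
B_x=\ii(W-Q),\qquad B(a)=-\ii\,\bb_j\cdot\bsig .
\end{equation}
From \eqref{pauli} and \eqref{null} we have $S^2=0$, $[S,S_k]=2\ii(\bs_j\wedge\bs_k)\cdot\bsig$ and $SS_kS=2(\bs_j\cdot\bs_k)S$. The equations of motion \eqref{cm} thus read
\begin{equation}\label{cmlocal}
\dot S=\ii[S,Q(a)],\qquad \ddot a\,S=-SQ_x(a)S .
\end{equation}
The quantity to be followed in time is
\begin{equation}\label{E}
E_j\coloneqq S\big(\dot a+B(a)\big)=-\ii\,\bs_j\cdot\bb_j+(\dot a_j\bs_j+\bs_j\wedge\bb_j)\cdot\bsig .
\end{equation}

Inserting \eqref{split} into \eqref{R} and using $S^2=0$, we get
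\begin{equation}\label{Rlocal}
R=\ii S(\dot a+B)\,V(x-a)+(\ii\dot S-QS+SW)\,\alpha(x-a)+G,
\end{equation}
where $G\coloneqq B_t+\ii(QB-BW)$ is holomorphic near $a$. We draw two conclusions from this formula.

First, the coefficient of $(x-a)^{-2}$ in $R$ is $\ii E_j$, and by \eqref{Bx} and \eqref{cmlocal} the residue is
\begin{equation*}
\big(\ii SB_x+\ii\dot S-QS+SW\big)(a)=\ii\dot S+[S,Q(a)]=0 .
\end{equation*}
By \eqref{Rvector}, $R$ is Hermitian for real $x$. Hence $R(x)=R(x^*)^\dagger$, which determines the principal part at $a^*$. The rational function $R$ has no poles other than the $a_k$ and $a_k^*$, and it vanishes at infinity, so
\begin{equation}\label{Rglobal}
R=\ii\sum_kE_kV(x-a_k)-\ii\sum_kE_k^\dagger V(x-a_k^*).
\end{equation}

Second, multiply \eqref{Rlocal} by $S$ from the left. Since $S^2=0$ and $\ii S\dot S=SQ(a)S$, the result is
\begin{equation*}
SR=-S\big(Q(x)-Q(a)\big)S\,\alpha(x-a)+SG .
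\end{equation*}
This is regular at $x=a$, and by \eqref{cmlocal} its value there is
\begin{equation}\label{SR}
(SR)(a)=-SQ_x(a)S+SG(a)=\ddot a\,S+SG(a).
\end{equation}
The same expression appears when we differentiate \eqref{E}. With all functions evaluated at $x=a$,
\begin{align}
\dot E_j&=\ii(SQ-QS)(\dot a+B)+S\big(\ddot a+B_t+\ii\dot a(W-Q)\big)\nonumber\\
&=\ddot a\,S+S(B_t+\ii QB-\ii BW)+\ii S(\dot a+B)W-\ii QS(\dot a+B)\nonumber\\
&=(SR)(a)+\ii(E_jW-QE_j).\label{key}
\end{align}
We insert \eqref{Rglobal}, where the term singular at $a_j$ drops out because $S_jE_j=0$:
\begin{equation}\label{linear}
\dot E_j=\ii\sum_{k\neq j}(S_jE_k-S_kE_j)V(a_j-a_k)
+\ii\sum_k\big(E_jS_k^\dagger-S_jE_k^\dagger\big)V(a_j-a_k^*).
\end{equation}
Thus \emph{the matrices $E_1,\ldots,E_N$ solve a homogeneous real-linear system with coefficients continuous on $J$.}

\subsection{Propagation of the constraints}\label{sec:constraints}

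At $t=0$, the conditions \eqref{init} show that $\be\coloneqq\dot a_j\bs_j+\bs_j\wedge\bb_j$ satisfies
\begin{equation*}
\bs_j\wedge\be=(\bs_j\cdot\bb_j)\bs_j-\bs_j^2\,\bb_j=0,\qquad
\bs_j^*\cdot\be=\dot a_j\,\bs_j\cdot\bs_j^*-(\bs_j\wedge\bs_j^*)\cdot\bb_j=0 .
\end{equation*}
By the first equation $\be$ is a multiple of $\bs_j$, and by the second it is zero. Hence $E_j(0)=0$ for all $j$ by \eqref{E}, and uniqueness for \eqref{linear} gives $E_j=0$ on $J$. Then $R=0$ by \eqref{Rglobal}. So $\bm$ solves \eqref{hwm} on $J$, and $\bm^2$ equals its limit $\bm_0^2=1$ as $x\to\infty$.

It remains to show that $J=I$. If not, $J$ has an endpoint $t_0\in I$ at which some $a_j$ is real. Since $E_j=0$, we have $\bs_j\cdot\bb_j=0$ on $J$, that is,
\begin{equation*}
(\bs_j\cdot\bs_j^*)\,\alpha(a_j-a_j^*)=-\ii\,\bs_j\cdot\bm_0
+\sum_{k\neq j}\bs_j\cdot\big(\bs_k\,\alpha(a_j-a_k)-\bs_k^*\,\alpha(a_j-a_k^*)\big).
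\end{equation*}
As $t\to t_0$, the left side is unbounded by \eqref{null}. The right side is bounded, because at $t_0$ neither $a_j-a_k$ nor $a_j-a_k^*=(a_j-a_k)^*$ is a pole of $\alpha$. This contradiction completes the proof of the following theorem.

\begin{theorem}\label{thm}
Let $N\geq1$ and $\bm_0\in S^2$, and let $\alpha,V$ be as in \eqref{rational}. Suppose that $(a_j,\bs_j)_{j=1}^N$ solves \eqref{cm} on an interval $I\ni0$ and satisfies \eqref{init}. Then $a_j(t)\in\C_+$ for all $j$ and all $t\in I$, and \eqref{ansatz} is a smooth solution of the HWM equation \eqref{hwm} on $\R\times I$ with $\bm^2=1$. Moreover,
\begin{equation}\label{firstorder}
\bs_j^2=0,\qquad\bs_j\cdot\bb_j=0,\qquad\dot a_j\bs_j=-\bs_j\wedge\bb_j\qquad\text{on } I .
\end{equation}
\end{theorem}

\begin{remark}
The theorem contains \cite[Theorem~2.1]{BKL}. That the poles stay in $\C_+$ was expected in \cite{BKL}; it is by now known from the global theory \cite{GL2}, with earlier partial results in \cite{O1}. Smoothness is then evident from \eqref{ansatz}. It does not conflict with the cusps plotted in \cite{BKL}, since the image of a smooth curve can have a cusp where its derivative vanishes. For instance, the three-soliton datum there is $(2x^2,4x^3,1)+O(x^4)$ near $x=0$.
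\end{remark}

\begin{remark}
The B\"acklund property found in \cite{BKL} follows from the same computation. The second equation in \eqref{cm} was used only in the last step of \eqref{SR}. If it is not assumed, the right side of \eqref{linear} acquires the term
\begin{equation*}
\Big(\ddot a_j+2\sum_{k\neq j}(\bs_j\cdot\bs_k)V'(a_j-a_k)\Big)S_j .
\end{equation*}
Now \eqref{firstorder} makes all $E_k$ vanish. For nonzero spins and distinct poles in $\C_+$, \eqref{firstorder} and the first equation in \eqref{cm} therefore imply the second.
\end{remark}

\section{Periodic multi-solitons}\label{sec:periodic}

For functions of period $L>0$, the Hilbert transform in \eqref{hwm} is replaced by
\begin{equation}\label{Hper}
(Hf)(x)\coloneqq\frac1L\pv\int_{-L/2}^{L/2}\cot\big(\kappa(x'-x)\big)f(x')\,\mathrm{d}x',\qquad\kappa\coloneqq\frac\pi L,
\end{equation}
and \eqref{rational} is replaced by
\begin{equation}\label{trig}
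\alpha(z)\coloneqq\kappa\cot\kappa z,\qquad V(z)\coloneqq-\alpha'(z)=\frac{\kappa^2}{\sin^2\kappa z}.
\end{equation}
Poles are now counted modulo $L$. The next result contains \cite[Theorem~3.1]{BKL}.

\begin{theorem}\label{thmper}
Let $N\geq1$ and $\bm_0\in\R^3$, and let $\alpha,V$ be as in \eqref{trig}. Suppose that $(a_j,\bs_j)_{j=1}^N$ solves \eqref{cm} on an interval $I\ni0$ and satisfies \eqref{init} and
\begin{equation}\label{norm}
\bm_0^2-4\kappa^2\Big(\sum_j\im\bs_j(0)\Big)^2=1 .
\end{equation}
Then all conclusions of Theorem~\ref{thm} hold, with $H$ as in \eqref{Hper}.
\end{theorem}

\begin{proof}
We still have $\alpha(z)=z^{-1}+O(z)$, $V(z)=z^{-2}+O(1)$ and $\alpha(z^*)=\alpha(z)^*$. Section~\ref{sec:line} therefore applies unchanged, except in three places.

(a) \emph{Formula \eqref{mx}.} For $a\in\C_\pm$ and real $x$,
\begin{equation*}
V(x-a)=-4\kappa^2\sum_{n=1}^\infty n\,\ee^{\mp2\ii\kappa n(x-a)},
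\end{equation*}
and $H$ multiplies each term by $\mp\ii$. So $HV(\cdot-a)=\mp\ii V(\cdot-a)$, as before.

(b) \emph{Formula \eqref{Rglobal}.} The difference of its two sides is entire and $L$-periodic. As $\im x\to\pm\infty$, we have $V\to0$ and $\alpha\to\mp\ii\kappa$, uniformly in the real part of $x$. Also $\sum_j\dot\bs_j=0$ by \eqref{cm}, since $V$ is even. Thus $M_t$, $U$ and $W$ tend to zero while $M$ stays bounded. The difference tends to zero, and it vanishes by Liouville's theorem.

(c) \emph{The value of $\bm^2$.} Once $R=0$, the meromorphic function $\bm^2$ is independent of $x$. As $\im x\to\pm\infty$, $\bm$ tends to $\bm_0\pm2\ii\kappa\sum_j\im\bs_j$. Averaging the squares of these two limits gives $\bm^2=\bm_0^2-4\kappa^2(\sum_j\im\bs_j)^2$. This equals $1$ by \eqref{norm}, because $\sum_j\bs_j$ is conserved.
\end{proof}

\section{Discussion}\label{sec:discussion}

In this proof each hypothesis has a visible role in the Laurent expansion of $R$ at $a_j$. The condition $\bs_j^2=0$ removes the pole of order three, and the equation for $\dot\bs_j$ removes the residue. The last two conditions in \eqref{init} remove the double pole at $t=0$, and the equation for $\ddot a_j$ keeps it from reappearing.

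Like the theorems in \cite{BKL}, our results concern intervals on which \eqref{cm} has a solution. If two poles collide, the system \eqref{cm} is no longer defined; the continuation of $\bm$ beyond such a time is provided by \cite{GL2,GL3}.

We leave two questions about the method open.
\begin{enumerate}
\item The elliptic solutions in \cite{BK} have a time-dependent background. Since the derivation of \eqref{key} is local in $x$, one may ask whether it also shortens the proofs given there.
\item For the spin Benjamin-Ono equation \cite{BLL}, the spin matrices are projections instead of nilpotent matrices. An analogue of \eqref{key} in that setting might replace the computation in \cite{B}.
\end{enumerate}

\appendix
\section{Complex-valued solutions}\label{app:complex}

The appendix of \cite{BKL} allows the poles in $\C_-$ to be independent of those in $\C_+$. We show that the proof covers this case too. Let $\alpha,V,H$ be as in Section~\ref{sec:line} (and then set $\kappa=0$) or as in Section~\ref{sec:periodic}. For $\bm_0\in\C^3$ and $N,N'\geq0$, put
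\begin{align*}
\bm&=\bm_0+\ii\sum_{l=1}^N\bs_l\,\alpha(x-a_l)-\ii\sum_{l=1}^{N'}\bt_l\,\alpha(x-c_l),\\
\bb_j&=\ii\bm_0-\sum_{l\neq j}^N\bs_l\,\alpha(a_j-a_l)+\sum_{l=1}^{N'}\bt_l\,\alpha(a_j-c_l),\\
\bd_k&=\ii\bm_0-\sum_{l=1}^N\bs_l\,\alpha(c_k-a_l)+\sum_{l\neq k}^{N'}\bt_l\,\alpha(c_k-c_l).
\end{align*}

\begin{proposition}
Suppose that $(a_j,\bs_j)_{j=1}^N$ and $(c_k,\bt_k)_{k=1}^{N'}$ each solve \eqref{cm} on an interval $J\ni0$ on which $a_j\in\C_+$ and $c_k\in\C_-$. Suppose also that, at $t=0$ and for all $j,k$,
\begin{equation*}
\bs_j^2=\bs_j\cdot\bb_j=0,\quad\dot a_j\bs_j=-\bs_j\wedge\bb_j,\qquad
\bt_k^2=\bt_k\cdot\bd_k=0,\quad\dot c_k\bt_k=\bt_k\wedge\bd_k .
\end{equation*}
Then $\bm_t=\bm\wedge H\bm_x$ on $\R\times J$, and $\bm^2$ equals the constant $\bm_0^2+\kappa^2\big(\sum_{j=1}^N\bs_j-\sum_{k=1}^{N'}\bt_k\big)^2$.
\end{proposition}

\begin{proof}
Let $T_k\coloneqq\bt_k\cdot\bsig$ and $W\coloneqq\sum_{k=1}^{N'}T_kV(x-c_k)$, and define $M,U,R,E_j$ as before. Formulas \eqref{Rvector} and \eqref{key}, and the principal part of $R$ at $a_j$, were obtained without using that $\bm$ is real, so they remain valid. Set
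\begin{equation*}
F_k\coloneqq(\dot c_k-\ii\,\bd_k\cdot\bsig)T_k=-\ii\,\bt_k\cdot\bd_k+(\dot c_k\bt_k-\bt_k\wedge\bd_k)\cdot\bsig .
\end{equation*}
The function $M(x^*)^\dagger$ has the same form as $M$, with background $\bm_0^*$, data $(c_k^*,\bt_k^*)$ in $\C_+$, and data $(a_j^*,\bs_j^*)$ in $\C_-$. These data again solve \eqref{cm}. For them, \eqref{R} is $R(x^*)^\dagger$ and \eqref{E} is $F_k^\dagger$. We apply the local results to these data and take adjoints. This shows that the principal part of $R$ at $c_k$ is $-\ii F_k(x-c_k)^{-2}$, and that
\begin{equation}\label{Fdot}
\dot F_k=(RT_k)(c_k)+\ii F_k\sum_{l\neq k}^{N'}T_lV(c_k-c_l)-\ii U(c_k)F_k .
\end{equation}
Both total spins are conserved, so Liouville's theorem gives, as before,
\begin{equation*}
R=\ii\sum_{j=1}^NE_jV(x-a_j)-\ii\sum_{k=1}^{N'}F_kV(x-c_k).
\end{equation*}
Since $S_jE_j=F_kT_k=0$, inserting this into \eqref{key} and \eqref{Fdot} yields a homogeneous linear system for the $E_j$ and $F_k$, with continuous coefficients and zero initial data. Hence $R=0$, and by \eqref{Rvector} the equation holds and $\bm^2$ is independent of $x$. Its value follows by averaging the squares of the limits $\bm_0\pm\kappa\big(\sum_{j=1}^N\bs_j-\sum_{k=1}^{N'}\bt_k\big)$ of $\bm$ as $\im x\to\pm\infty$.
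\end{proof}

\end{document}
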